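\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\em Proof}.\/}{\hfill$\Box$\medskip}

\def\Zset{{\mathbb Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}

\begin{document}

\title{$B_2$-crystals: sails, midpoints, a linear map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Danilov, Karzanov and Koshevoy described the regular
$B_2$-crystals in three ways: by gluing sails, by local axioms, and by worms.
We give a short proof of their theorem. It consists of one structural
proposition, used twice, and two explicit maps.
\smallskip

{\em Keywords}\,: Crystal graph, Local axioms, Worm model, Kashiwara embedding
\smallskip

{\em AMS Subject Classification}\, 17B37, 05C75, 05E10
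\end{quote}

\section{Introduction} \label{sec:intr}

Kashiwara's theory~\cite{Kas90} attaches an edge-colored digraph, called a
{\em regular crystal}, to every irreducible integrable highest weight module
over a quantized enveloping algebra. These graphs have global descriptions by
tableaux~\cite{KN} and by paths~\cite{Lit95}. Kang et al.~\cite{KKM} showed that
regularity can be tested on pairs of colors, which gives rank two a special
place.

For the simply laced types, Stembridge~\cite{Stem} found local axioms. Danilov,
Karzanov and Koshevoy~\cite{A2} then proved that an $A_2$-crystal is glued from
triangular pieces of the square grid, called {\em sails}. For type $B_2$,
Sternberg~\cite{Stern} determined the local relations between the operators.
The paper~\cite{B2}, completed by~\cite{Err}, describes the $B_2$-crystals as
{\em S-graphs}, obtained by a second round of gluing sails, as {\em worm
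graphs}, and by axioms. A precursor with other axioms is~\cite{Sky}, and the
worm model is applied in~\cite{ABC}. Tsuchioka~\cite{Tsu} later obtained a
different local characterization by computing in Lusztig's parametrization. It
involves neither sails nor worms and is not treated here.

Our purpose is a simpler proof of the main result of~\cite{B2}, which can be
stated as follows. All definitions are recalled below.

\begin{theorem} \label{tm:main}
For a connected 2-edge-colored digraph $G$, consider the properties:
\begin{itemize}
\item[\rm(i)] $G$ is an S-graph;
\item[\rm(ii)] $G$ is a worm graph;
\item[\rm(iii)] for some choice of central elements, $G$ satisfies
{\rm(B0)--(B4), (B3$'$), (B4$'$)} and {\rm(BA)};
\item[\rm(iv)] the same, with {\rm(BA)} replaced by {\rm(A0)--(A8)} for the
central graph of $G$;
\item[\rm(v)] $G$ is a regular $B_2$-crystal.
\end{itemize}
Properties {\rm(i)--(iii)} are equivalent and imply {\rm(iv)}. If $G$ is finite,
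all five are equivalent. If $G$ is infinite, {\rm(i)} holds if and only if
{\rm(iv)} holds and $G$ has a weight mapping. The worm graph of the positive
quadrant is the crystal $B(\infty)$.
\end{theorem}

For finite graphs, (iv) is a local condition. For infinite graphs the weight
mapping cannot be dropped; see Remark~2.

The proof in~\cite{B2} analyzes the shapes of sails, invokes the structure
theory of~\cite{A2}, and checks the axioms on worms. It then verifies, in six
cases, Littelmann's description~\cite{Lit98} of $B(\infty)$ by two cones and a
piecewise linear map between them. We replace this by three observations.

First, both rounds of gluing are instances of one operation $D$. The axioms on
commutative squares say exactly that a graph has the form $D(H)$. Applying this
fact to $G$, and then to its central graph, leaves a graph whose two colors
commute.

Second, a vertex of an S-graph is a pair of segments in the plane. Their union,
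with the midpoint of their intersection marked, is a worm.

Third, a {\em linear} map turns the operators on worms into the operators of
Kashiwara's embedding. No cones or transition maps are needed.

Sails, worms, the axioms, the central graph and the picture of an
$A_2$-crystal by segments are all taken from~\cite{A2,B2}. That commutativity
axioms alone yield a decomposition into sails was observed for type $A_2$
in~\cite[Remark~3]{A2}, and contraction of the strings of one color appears
in~\cite{Sky}. What we add is the common treatment of the two rounds and the two
explicit maps.

Section~\ref{sec:constr} introduces $D$ and the S-graphs.
Section~\ref{sec:axiom} relates (i), (iii) and (iv) (Theorems~\ref{tm:BA}
and~\ref{tm:local}), and Section~\ref{sec:worm} identifies S-graphs with worm
graphs (Theorem~\ref{tm:SW}). Appendix~1 identifies worm graphs with crystals
(Theorem~\ref{tm:WB}). These four theorems together give
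Theorem~\ref{tm:main}. Appendix~2 explains why (iv) is local.

The only outside result used is the general embedding theorem of Kashiwara and
Nakashima (Theorem~\ref{tm:KN}). It holds for every symmetrizable Cartan matrix
and contains no information specific to $B_2$.

\section{The sail construction} \label{sec:constr}

By a {\em graph} we mean a digraph, possibly infinite, with two edge colors, in
which each vertex has at most one entering and at most one leaving edge of each
color. A color is thus an injective partial map on the vertices, its {\em
operator}. Products of operators act from right to left. The components of one
color are called {\em strings}. Unless an axiom forbids it, a string may be a
cycle or a loop.

\medskip
{\bf The operation $D$.}

\smallskip
A {\em decorated graph} $H$ has colors $\I,\II$, and each of its vertices is
either {\em ordinary} or an {\em $\otimes$-vertex}. Its {\em dual} $H^*$ is
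obtained by reversing the edges and exchanging the colors. We call $H$ {\em
admissible} if for every $\otimes$-vertex $v$ there are $m,n>0$ such that
$\I^mv$ and $\II^{-n}v$ are ordinary.

Let $H$ be admissible. For an ordinary vertex $u$ put
$$
u[k]=\II^ku\quad(k\ge0),\qquad u[k]=\I^ku\quad(k\le0).
$$
The vertices of the graph $D(H)$ are the pairs $(u,k)$ such that $u$ is ordinary
and $u[k]$ exists. They are arranged in rows and columns:
\begin{itemize}
\item the {\em row} of a vertex $v$ of $H$ consists of the pairs $(u,k)$ with
$u[k]=v$, listed by decreasing $k$;
\item the {\em column} of an ordinary vertex $u$ consists of the pairs $(u,k)$,
listed by increasing $k$.
\end{itemize}
Consecutive members of a row are joined by an edge of color 1, and those of a
column by an edge of color 2. The operators are written $\one,\two$.

We call $(u,k)$ {\em left}, {\em central} or {\em right} according as $k>0$,
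$k=0$ or $k<0$. The row of an ordinary vertex $v$ contains the central vertex
$(v,0)$. By admissibility, the row of an $\otimes$-vertex contains an edge on
which $k$ changes sign; we call this edge central. The 1-edges with $k\ge0$ at
both ends are
\begin{equation} \label{eq:left}
(u,k)\longrightarrow(\II^du,\,k-d),\qquad k\ge d,
\end{equation}
where $d>0$ is least such that $\II^du$ is ordinary. Changing the sign of $k$
identifies $D(H^*)$ with $D(H)$ reversed.

\medskip
{\bf S-graphs.}

\smallskip
Let $\Gamma$ be any graph with colors $\alpha,\beta$. Regard all its vertices as
ordinary, with $\alpha,\beta$ in the roles of $\I,\II$. We make $D(\Gamma)$ a
decorated graph by renaming its colors $1,2$ as $\I,\II$ and declaring $(p,k)$
an $\otimes$-vertex when $k$ is positive and odd. In $D(\Gamma)$ the value $k$
drops by 1 along $\I$-edges and grows by 1 along $\II$-edges. Every string
passes through $k=0$, so the decoration is admissible.

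The vertex $(p,0)$ is called {\em principal} and is identified with $p$. As
partial maps on principal vertices,
\begin{equation} \label{eq:ab}
\alpha=\II\,\I,\qquad \beta=\I\,\II .
\end{equation}
The map $(p,k)\mapsto(p[k],k)$ exchanges rows and columns and gives
\begin{equation} \label{eq:dual}
D(\Gamma)^*\cong D(\Gamma^{\rm rev}),
\end{equation}
where $\Gamma^{\rm rev}$ is $\Gamma$ with the edges reversed and the colors kept.

For nonempty intervals $J,K$ of $\Zset$, finite or not, the {\em grid}
$\Gamma(J,K)$ has the vertices $(2i,j)$ with $i\in J$, $j\in K$. Its operators
$\alpha,\beta$ are the shifts by $(2,0)$ and $(0,1)$. Put
$$
C(J,K)=D(\Gamma(J,K)),\qquad S(J,K)=D(C(J,K)).
$$
The graphs $S(J,K)$ are the {\em S-graphs}. For $J=\{0,\dots,a\}$ and
$K=\{0,\dots,b\}$ we write $C(a,b)$, $S(a,b)$. Up to a shift, these are all the
finite cases.

\medskip\noindent
{\bf Remark 1.} This is the construction of~\cite{B2} in other coordinates. Let
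$v_0,\dots,v_x$ be a $\II$-string of $H$. For ordinary $v_m$ and $j\ge m$, draw
$(v_m,j-m)$ at the point $(i,j)$, where $i$ is the number of ordinary vertices
before $v_m$. By~(\ref{eq:left}) we obtain a part of the square grid. Its lower
right border, the {\em diagonal}, runs through the central elements of the rows
of $v_0,\dots,v_x$.

If $H$ is a grid, this part is the triangle $0\le i\le j\le x$, the left
$A$-sail of~\cite{B2}. If $H=C(a,b)$ and $v_r$ is principal, the ordinary
vertices are $v_0,\dots,v_r,v_{r+2},v_{r+4},\dots$. Then $m=\max(i,2i-r)$, and we
obtain the region $0\le i\le j\le x$, $j\ge2i-r$. With half of a central edge
appended to the row of each $\otimes$-vertex, this is the left $B$-sail
$LB(x,r)$. Dually, the $\I$-strings give the right sails. Gluing the sails along
their diagonals and joining the half-edges restores the rows and columns of
$D(H)$. Infinite strings are handled in the same way. In particular, the
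$C(J,K)$ are the decorated RA2-graphs of~\cite{B2}.
\medskip

We picture a vertex $(p,k)$ of $C(J,K)$ as the segment from $p$ to $p[k]$. The
vertices of $C(J,K)$ thus become the horizontal and vertical segments with ends
in the grid, single points included. The $\otimes$-vertices are the segments of
odd length, which are all vertical. The operators act as follows, as long as the
result stays in the grid.
\begin{itemize}
\item[(E1)] $\I$ shortens a vertical segment of positive length by 1 from below.
It extends any other segment by 2 to the right.
\item[(E2)] $\II$ shortens a horizontal segment of positive length by 2 from the
left. It extends any other segment by 1 upwards.
\end{itemize}

\section{Axioms} \label{sec:axiom}

Let $G$ be a graph with colors $1,2$ in which some vertices and 1-edges are
marked as {\em central}. We say that an edge $(u,v)$ is {\em movable by} an
operator $g$ if either $g$ is defined at neither end, or it is defined at both
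and $(gu,gv)$ is an edge of the same color. The second alternative is a
commutative square. In these terms the axioms of~\cite{B2} read as follows.

\begin{itemize}
\item[\bf(B0)] Every string is a path, finite or infinite.
\item[\bf(B1)] Every 1-string contains exactly one central vertex or edge. The
vertices before it are called {\em left}, and those after it {\em right}.
\item[\bf(B2)] Every 2-string contains exactly one central vertex. The vertices
before it are right, and those after it are left.
\end{itemize}
A non-central 1-edge is called left if its tail is left, and a 2-edge is called
left if its head is left. The other non-central edges are called right.
\begin{itemize}
\item[\bf(B3)] Left 1-edges are movable by $\two$, and left 2-edges by
$\one^{-1}$.
\item[\bf(B4)] If $g$ is the tail of a central edge, then so is
$\two\one\two g$, when it exists.
\end{itemize}
Axioms (B3$'$) and (B4$'$) are the same statements for $G$ reversed. Thus
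(B3$'$) says that right 1-edges are movable by $\two^{-1}$, and right 2-edges by
$\one$.

The {\em central graph} $\overline G$ has the 1-strings of $G$ as vertices, each
identified with its central element. Central vertices count as ordinary, and
central edges as $\otimes$-vertices. There is a $\II$-edge $(P,P')$ if a left
2-edge goes from $P$ to $P'$, and a $\I$-edge if a right 2-edge does. In the
language of~\cite{B2}, these edges join consecutive elements on the diagonal of
a left or a right sail. Clearly $G$ is connected if and only if $\overline G$
is.

\begin{prop} \label{pr:key}
{\rm(a)} For an admissible decorated graph $H$, the graph $D(H)$ satisfies
{\rm(B0)--(B3), (B3$'$)}, and its central graph is $H$.

{\rm(b)} If $G$ satisfies {\rm(B0)--(B3), (B3$'$)}, then $\overline G$ is an
admissible decorated graph and $G\cong D(\overline G)$, with the same central
elements.
\end{prop}

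\begin{proof}
(a) Axioms (B0)--(B2) hold by construction. A left 2-edge goes from the row of
some $v$ to the row of $\II v$. Every $\II$-edge of $H$ arises in this way, since
every row has a member with $k\ge0$. The same holds dually, so the central graph
is $H$.

The ends of a left 1-edge~(\ref{eq:left}) lie in the row of one vertex $v$. The
operator $\two$ is defined at both if $\II v$ exists, and at neither otherwise.
It replaces $k$ by $k+1$, which preserves the form~(\ref{eq:left}).

Now take a left 2-edge $(u,k)\to(u,k+1)$, so $k\ge0$. If no $\II^{-d}u$ with
$d>0$ is ordinary, $\one^{-1}$ is defined at neither end. Otherwise take the
least such $d$. Then $\one^{-1}$ carries the edge to
$(\II^{-d}u,k+d)\to(\II^{-d}u,k+d+1)$. This proves (B3), and (B3$'$) is (B3) for
$D(H^*)$.

\smallskip
(b) For a 1-string $P$, let $P^-$ be the nonempty initial part of $P$ formed by
its left and central vertices. By the first half of (B3), $\two$ is either
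defined nowhere on $P^-$, or maps $P^-$ onto a subpath of one 1-string $P'$. By
the second half, this subpath is closed under $\one^{-1}$, so it is an initial
part of $P'$. Two nonempty initial parts of $P'$ meet, and $\two$ is injective.
Hence $P'$ determines $P$.

Thus $\II$ is an injective partial map on 1-strings. For $g\in P^-$, the vertex
$\two g$ exists if and only if $\II P$ does, and then it lies in $\II P$. The
dual statements hold for $\two^{-1}$ and $\I^{-1}$. By induction on $|k|$, for a
central vertex $u$:
\begin{center}
$\two^ku$ exists if and only if $u[k]$ does, and then it lies in the 1-string
$u[k]$.
\end{center}
By (B2), each vertex of $G$ is uniquely of the form $\two^ku$. A 1-string with a
central edge has both left and right vertices, so $\overline G$ is admissible.
The map $\two^ku\mapsto(u,k)$ is therefore a bijection onto the vertices of
$D(\overline G)$. It takes 2-strings onto columns, in the correct order, and
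1-strings onto rows.

It remains to show that $k>k'$ for every 1-edge $(\two^ku,\two^{k'}u')$. For a
central edge, $k>0>k'$. For a left edge, $k'\ge0$. Apply (B3) to the $k'$ left
2-edges between $u'$ and $\two^{k'}u'$, starting with the last one. This gives
$\two^{k-k'}u=\one^{-1}u'$. That vertex is left, so $k>k'$. Right edges are dual.
\end{proof}

The next axiom of~\cite{B2} prescribes the central graph.
\begin{itemize}
\item[\bf(BA)] $\overline G$ is isomorphic, as a decorated graph, to some
$C(J,K)$.
\end{itemize}

\begin{theorem} \label{tm:BA}
The graphs satisfying {\rm(B0)--(B4), (B3$'$), (B4$'$), (BA)} are exactly the
S-graphs.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:key}, we only have to check (B4) and (B4$'$) in $S(J,K)$.
Let $v$ be an $\otimes$-vertex of $C(J,K)$. The central edge in its row has the
tail $g=(\II^{-1}v,1)$. If $\two\one\two g$ exists, then $\one\two g=(\II v,0)$
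and $\two\one\two g=(\II v,1)$. This is the tail of the central edge in the row
of the $\otimes$-vertex $\II^2v$. Axiom (B4$'$) follows by~(\ref{eq:dual}).
\end{proof}

We now recall the axioms that replace (BA). Let $C$ be a decorated graph. Call
an edge {\em plain} if both its ends are ordinary, and {\em crossed} otherwise.
A {\em Verma configuration from $s$} is a pair of paths from $s$ giving the
relation
$$
\I\,\II\,\II\,\I\,s=\II\,\I\,\I\,\II\,s ,
$$
with eight vertices in all, of which exactly $\II s$ and $\II^2\I s$ are
$\otimes$-vertices. Axioms (A1)--(A8) are imposed on both $C$ and $C^*$. In
(A2)--(A6), $(u,v)$ is a $\I$-edge.

\begin{itemize}
\item[\bf(A0)] (i) Every string is a path. (ii) No edge joins two
$\otimes$-vertices. (iii) If there is no $\otimes$-vertex, every $\I$-string has
a first vertex. (iv) If there is no plain edge, every $\I$-string has a last
vertex.
\item[\bf(A1)] $\I$ is defined at every $\otimes$-vertex.
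\item[\bf(A2)] If $v$ is an $\otimes$-vertex, then $(\II^{-1}u,\II^{-1}v)$ is a
$\I$-edge whose tail is an $\otimes$-vertex.
\item[\bf(A3)] If $v$ is an $\otimes$-vertex and $\II u$ or $\II v$ exists, then
$(\II u,\II v)$ is a $\I$-edge whose tail is an $\otimes$-vertex.
\item[\bf(A4)] If $u$ is an $\otimes$-vertex and $\II v$ exists, then
$(\II u,\II v)$ is a $\I$-edge whose head is an $\otimes$-vertex.
\item[\bf(A5)] If $(u,v)$ is plain, then $v$ has a plain leaving $\II$-edge.
\item[\bf(A6)] If $(u,v)$ is plain and $\II^{-1}u$ or $\II^{-1}v$ exists, then
$(\II^{-1}u,\II^{-1}v)$ is a plain $\I$-edge.
\item[\bf(A7)] If $(s,\I s)$ is a plain edge and $\II s$ is an $\otimes$-vertex,
then there is a Verma configuration from $s$.
\item[\bf(A8)] If $u$ is an $\otimes$-vertex and $(\I u,\I^2u)$ is a plain edge,
then there is a Verma configuration from $\II^{-1}u$.
\end{itemize}

\begin{prop} \label{pr:easy}
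Every $C(J,K)$ satisfies {\rm(A0)--(A8)}.
\end{prop}

\begin{proof}
By~(\ref{eq:dual}), the dual axioms need no separate check. In $C(J,K)$ the
crossed edges are the left ones and the plain edges are the right ones. The
value $k$ changes by $-1$ under $\I$ and by $+1$ under $\II$, and every string
passes through $k=0$. This gives (A0)(i),(ii), (A1) and (A5). Without
$\otimes$-vertices we have $k\le0$ everywhere, and without plain edges $k\ge0$.
This gives (A0)(iii),(iv).

The squares in (A2)--(A4) and (A6) are supplied by (B3) and (B3$'$), which hold by
Proposition~\ref{pr:key}(a). Their decorations are read off from $k$.

In (A7) and (A8), the hypothesis forces $s$, respectively $\II^{-1}u$, to be
principal and to be the lower left corner of a cell of the grid. By (E1) and
(E2), the four corners and four sides of this cell form the required
configuration.
\end{proof}

The converse is a second application of Proposition~\ref{pr:key}. We say that
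the colors of a graph $\Gamma$ {\em commute} if, for $g=\alpha^{\pm1}$,
$h=\beta^{\pm1}$ and every vertex $p$ at which $g$ and $h$ are defined, $ghp$
and $hgp$ exist and coincide.

\begin{prop} \label{pr:second}
A connected decorated graph $C$ satisfying {\rm(A0)--(A8)} is isomorphic to
$D(\Gamma)$ for a connected graph $\Gamma$ whose colors commute.
\end{prop}

\begin{proof}
Call a vertex {\em left} if it has a crossed leaving $\I$-edge. By (A1), (A2) and
their duals, this is equivalent to having a crossed entering $\II$-edge. Call a
vertex {\em right} if it has a plain entering $\I$-edge. By (A5) and its dual,
this is equivalent to having a plain leaving $\II$-edge. By (A6), no vertex is
both left and right. Call the remaining vertices {\em central}. These three
labels are the same in $C$ and $C^*$.

A crossed $\I$-edge goes from a left vertex to a left or central one. A plain
$\I$-edge goes from a central or right vertex to a right one. For $\II$-edges the
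directions are opposite. Furthermore:
\begin{itemize}
\item crossed $\I$-edges are movable by $\II$, by (A3), (A4) and the dual of (A2);
dually, crossed $\II$-edges are movable by $\I^{-1}$;
\item plain $\I$-edges are movable by $\II^{-1}$, by (A6); dually, plain
$\II$-edges are movable by $\I$.
\end{itemize}
So $C$ satisfies (B0)--(B3), (B3$'$), with $\I,\II$ in the roles of $\one,\two$
and with no central edges, provided that every string has a central vertex.

Suppose a $\I$-string $P$ has none. Then its vertices all have the same label,
say left. So $P$ has no last vertex, which is already a contradiction if $C$ is
finite. In general, by the movability of crossed edges, each of $\II^{\pm1}$ is
either undefined on $P$ or maps $P$ onto a $\I$-path with no last vertex and no
right vertex. The $\I$-string containing such a path consists of left vertices.
By connectedness, all vertices of $C$ are left, contrary to (A0)(iv). If the
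label is right, the same argument with plain edges makes all vertices right,
contrary to (A0)(iii). For a $\II$-string without a central vertex, the argument
in $C^*$ again makes all labels equal, with the same contradiction.

Proposition~\ref{pr:key}(b) now gives $C\cong D(\Gamma)$, where
$\Gamma=\overline C$ is connected and has only ordinary vertices. The
decorations agree. Indeed, the $\otimes$-vertices of $C$ are left by (A1), and by
(A0)(ii) each left $\II$-edge has exactly one $\otimes$-end.

By~(\ref{eq:ab}), a Verma configuration from a principal vertex $s$ gives
$\beta\alpha s=\alpha\beta s$. If $\alpha p$ and $\beta p$ exist, (A7) provides
one from $s=p$. If $\alpha p$ and $\beta^{-1}p$ exist, (A8) with $u=\I^{-1}p$
provides one from $s=\beta^{-1}p$. By~(\ref{eq:dual}), the duals of (A7) and (A8)
settle the two cases with $\alpha^{-1}$.
\end{proof}

A {\em weight mapping} on $G$ is a map from its vertices to $\Zset^2$ that grows
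by $(1,0)$ along 1-edges and by $(0,1)$ along 2-edges.

\begin{theorem} \label{tm:local}
Every S-graph satisfies {\rm(B0)--(B3), (B3$'$)}, and its central graph
satisfies {\rm(A0)--(A8)}. Conversely, a connected graph $G$ with these
properties is an S-graph if it is finite or has a weight mapping.
\end{theorem}

\begin{proof}
The first statement follows from Propositions~\ref{pr:key}(a) and~\ref{pr:easy}.
For the converse, Propositions~\ref{pr:key}(b) and~\ref{pr:second} give
$G\cong D(D(\Gamma))$, where the colors of $\Gamma$ commute. We must show that
$\Gamma$ is a grid.

Fix a vertex $p$ of $\Gamma$. Let $J$ and $K$ be the intervals of those $i$ and
$j$ for which $\alpha^ip$ and $\beta^jp$ exist. By commutation,
$\pi(i,j)=\alpha^i\beta^jp=\beta^j\alpha^ip$ is defined on $J\times K$. Moreover,
$\alpha^n$ is defined at $\pi(i,j)$ exactly for $n\in J-i$, and $\beta^n$ exactly
for $n\in K-j$. Since $\Gamma$ is connected, $\pi$ is onto. It remains to prove
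that $\pi$ is injective.

If $D(\Gamma)$ is finite, then $\Gamma$ is finite and has no monochromatic cycle,
because such a cycle would give an infinite column. So $J$ and $K$ are finite,
and $J-i$, $K-j$ determine $i,j$.

Suppose instead that $G$ has a weight mapping. For an edge $(q,\alpha q)$ or
$(q,\beta q)$ of $\Gamma$, the graph $G$ contains the corresponding path
\begin{gather*}
(q,0)\xrightarrow{1}(\I q,-1)\xrightarrow{2}(\I q,0)\xrightarrow{2}(\I q,1)
\xrightarrow{1}(\alpha q,0),\\
(q,0)\xrightarrow{2}(q,1)\xrightarrow{1}(\beta q,-1)\xrightarrow{2}(\beta q,0).
\end{gather*}
So $\alpha$ and $\beta$ raise the weight by the independent vectors $(2,2)$ and
$(1,2)$, and the weight of $\pi(i,j)$ determines $i,j$.
\end{proof}

\noindent
{\bf Remark 2.} The proof also shows that the finite connected decorated graphs
satisfying (A0)--(A8) are the $C(a,b)$. In~\cite[Proposition~6]{B2} the
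corresponding statement is made for infinite graphs as well, but there an extra
hypothesis is needed. Let $\Gamma$ be a long $\alpha$-cycle without
$\beta$-edges. Then $D(\Gamma)$ has no $\otimes$-vertices and satisfies
(A0)--(A8), and $D(D(\Gamma))$ has property (iv) of Theorem~\ref{tm:main}. Both
graphs contain directed cycles, which $C(J,K)$ and $S(J,K)$ do not.

\section{Worm model} \label{sec:worm}

A {\em worm} is a tuple of integers $(x',x,x'';y',y,y'')$ such that $x',x''$ are
even, $x'\le x\le x''$, $y'\le y\le y''$, and
\begin{equation} \label{eq:worm}
y<y''\ \Longrightarrow\ x=x'',\qquad\qquad y>y'\ \Longrightarrow\ x=x'.
\end{equation}
(The entries are listed in another order in~\cite{B2}.) The {\em worm graph}
$W(J,K)$ has as vertices the worms with $x'/2,x''/2\in J$ and $y',y''\in K$. Each
operator changes one entry, and is undefined if the result would violate these
bounds:
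\begin{itemize}
\item[$\one$:] if $2x>x'+x''$, add 2 to $x'$; otherwise, if $y<y''$, add 1 to
$y$; otherwise add 2 to $x''$.
\item[$\two$:] if $2y>y'+y''$, add 1 to $y'$; otherwise, if $x<x''$, add 1 to
$x$; otherwise add 1 to $y''$.
\end{itemize}
In view of~(\ref{eq:worm}), these are the rules (i)--(vi) of~\cite[Section~4]{B2}.
The pair $\bigl((x'+x'')/2+y,\ x+y'+y''\bigr)$ is a weight mapping. As before, we
write $W(a,b)$ in the finite case.

A vertex $(u,k)$ of $S(J,K)$ gives two segments, $u$ and $v=u[k]$, where $u$ has
even length. To this vertex we assign the tuple defined by:
\begin{equation} \label{eq:mid}
\begin{array}{l}
[x',x'']\times[y',y'']\ \mbox{ is the smallest rectangle containing }u\cup v,\\[2pt]
(x,y)\ \mbox{ is the midpoint of }u\cap v.
\end{array}
\end{equation}

\begin{theorem} \label{tm:SW}
The assignment~{\rm(\ref{eq:mid})} is an isomorphism from $S(J,K)$ onto $W(J,K)$.
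\end{theorem}

\begin{proof}
By (E1) and (E2), the following pairs $(u,v)$, with $u$ of even length, arise,
each exactly once, and no others do:
\begin{itemize}
\item[(H)] both segments are horizontal, $v\subseteq u$, and they share an end;
\item[(V)] both segments are vertical, $u\subseteq v$, and they share an end;
\item[(L)] both have positive length, $u$ is horizontal, $v$ is vertical, and $v$
either rises from the right end of $u$ or descends from its left end.
\end{itemize}
Here a point counts as both horizontal and vertical. In each case~(\ref{eq:mid})
is a worm.

Conversely, a worm comes from exactly one pair. If $y'=y''$ or $x'=x''$, its
rectangle is a segment. The pair is of kind (H) or (V), respectively, and
consists of this segment and its longest subsegment with midpoint $(x,y)$.
Otherwise~(\ref{eq:worm}) says that $(x,y)$ is the corner $(x'',y')$ or
$(x',y'')$, and $u,v$ are the two sides through that corner.

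To compare the edges, we follow each string of $S(J,K)$. Along a 2-string, $u$ is
fixed and $v$ runs through $\dots,\I^{-1}u,u,\II u,\dots$.
\begin{itemize}
\item Let $u$ be horizontal. Then $v$ shrinks vertically to the left end of $u$,
grows from there to $u$, shrinks to the right end of $u$, and grows upwards. So
$y'$ rises to $y$, then $x$ goes from $x'$ to $x''$ in unit steps, and then $y''$
rises.
\item Let $u$ be vertical. Then $(x,y)$ is fixed and $x=x''$. The entry $y'$ rises
until $v=u$, that is, until $2y=y'+y''$. Then $y''$ rises.
\end{itemize}
This is the rule for $\two$. Along a 1-string, $v$ is fixed and $u$ runs through
the segments of even length among $\dots,\II^{-1}v,v,\I v,\dots$.
\begin{itemize}
\item Let $v$ be vertical, of length $n$. Then $u$ shrinks horizontally to the
lower end of $v$, grows from there inside $v$, shrinks to the upper end of $v$,
and grows to the right. In the two middle stages the midpoint of $u$ has heights
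$0,\dots,\lfloor n/2\rfloor$ and $\lceil n/2\rceil,\dots,n$ above the lower end,
with $u=v$ counted once. So $x'$ rises to $x$, then $y$ goes from $y'$ to $y''$ in
unit steps, and then $x''$ rises.
\item Let $v$ be horizontal. Then $(x,y)$ is fixed and $y=y''$. The entry $x'$
rises until $u=v$, that is, until $2x=x'+x''$. Then $x''$ rises.
\end{itemize}
This is the rule for $\one$. In both graphs a string ends exactly when the next
step would take $x''$ or $y''$ out of the grid.
\end{proof}

\section*{Appendix 1: A relation to Kashiwara's embedding}

Let $(c_{ij})$ be a symmetrizable Cartan matrix, $c_{ij}$ being the value of the
$i$th simple coroot on the $j$th simple root. Fix a sequence of colors
$i_1,i_2,\dots$ with $i_n\ne i_{n+1}$ in which every color occurs infinitely
often. For a finitely supported integer sequence $z=(z_1,z_2,\dots)$ put
$$
\sigma_n=z_n+\sum_{m>n}c_{i_ni_m}z_m,\qquad
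\sigma^{(i)}=\max\{\sigma_n\colon i_n=i\}.
$$
The operator $f_i$ adds 1 to $z_n$ for the least $n$ with $i_n=i$ and
$\sigma_n=\sigma^{(i)}$. For a dominant weight $\lambda$ with values $\lambda_i$
on the simple coroots, put $\tau_i=-\lambda_i+\sum_{m\ge1}c_{i\,i_m}z_m$.

\begin{theorem}[Kashiwara~\cite{Kas93}, Nakashima~\cite{Nak}] \label{tm:KN}
The sequences obtainable from $0$ by the operators $f_i$ form a graph isomorphic
to $B(\infty)$. If $f_i$ is applied only where $\sigma^{(i)}>\tau_i$, the
sequences obtainable from $0$ form a graph isomorphic to the regular crystal
$B(\lambda)$.
\end{theorem}

See~\cite[Section~2]{NZ} for the first statement in this form, and Theorem~3.2 and
Section~4.1 of~\cite{Nak} for the second. The descriptions of the images by
inequalities, which are the subject of those two papers, are not used.

For type $B_2$ we take $c_{12}=-1$, $c_{21}=-2$ and the sequence $1,2,1,2,\dots$.
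Write $B(a,b)$ for the crystal with $\lambda_1=a$, $\lambda_2=b$. Thus $B(1,0)$
has five vertices and $B(0,1)$ has four.

\begin{theorem} \label{tm:WB}
The linear map
$$
z=\Bigl(\frac{x''}2,\ \ x+y'',\ \ \frac{x'}2+y,\ \ y',\ \ 0,\ 0,\ \dots\Bigr)
$$
gives isomorphisms $W(\Zset_+,\Zset_+)\cong B(\infty)$ and $W(a,b)\cong B(a,b)$.
\end{theorem}

\begin{proof}
{\em The operators agree.} For a worm with nonnegative entries, $\sigma_n=0$ for
$n\ge5$, and
\begin{align*}
\sigma_3&=\tfrac{x'}2+y-y'\ge0, &
\sigma_3-\sigma_1&=z_2-z_1-z_3=\tfrac12(2x-x'-x'')+(y''-y),\\
\sigma_4&=y'\ge0, &
\sigma_4-\sigma_2&=2z_3-z_2-z_4=(2y-y'-y'')-(x-x').
\end{align*}
Hence $f_1$ raises $z_3$ if $\sigma_3>\sigma_1$, and $z_1$ otherwise. Likewise
$f_2$ raises $z_4$ if $\sigma_4>\sigma_2$, and $z_2$ otherwise.

If $y<y''$, then $x=x''$, and so $\sigma_3>\sigma_1$. If $y=y''$, then
$\sigma_3>\sigma_1$ means $2x>x'+x''$. Thus $\sigma_3>\sigma_1$ exactly when
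$\one$ changes $x'$ or $y$, which raises $z_3$ by 1. Otherwise $\one$ changes
$x''$ and raises $z_1$ by 1.

If $2y>y'+y''$, then $y>y'$, so $x=x'$ and $\sigma_4>\sigma_2$. In this case
$\two$ raises $y'=z_4$. Otherwise $\sigma_4\le\sigma_2$, and $\two$ raises $x$ or
$y''$, hence $z_2$. So the map turns $\one,\two$ into $f_1,f_2$.

\smallskip
{\em The bounds agree.} With $t_+=\max(t,0)$, we have
\begin{align*}
\sigma^{(1)}-\tau_1&=(a-\tfrac{x''}2)+(\sigma_3-\sigma_1)_+,\\
\sigma^{(2)}-\tau_2&=(b-y'')+(x''-x)+(\sigma_4-\sigma_2)_+ .
\end{align*}
On $W(a,b)$ all summands are nonnegative. The first sum vanishes exactly when
$x''=2a$ and the rule for $\one$ would raise $x''$. The second vanishes exactly
when $y''=b$ and the rule for $\two$ would raise $y''$.

\smallskip
{\em The map is injective.} Take two worms with the same $z$, and mark the entries
of the second by hats. They have the same $x''$ and $y'$. Suppose $x<\hat x$. Then
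$x<x''$, so $y=y''$ by~(\ref{eq:worm}). Also $y''>\hat y''\ge y'$, so $y>y'$ and
$x'=x$. Hence
$$
z_3=z_2-\tfrac x2>z_2-\tfrac{\hat x}2=\tfrac{\hat x}2+\hat y''\ge z_3,
$$
a contradiction. By symmetry, $x=\hat x$, and so $y''=\hat y''$. If $y>\hat y$,
then $y>y'$, so $x'=x\ge\hat x'$ and the values of $z_3$ differ. Thus $y=\hat y$
and $x'=\hat x'$.

\smallskip
{\em Every worm is obtainable from $0$.} Consider a vertex of any $D(H)$ with no
entering edge. Left vertices have entering 2-edges and right vertices have
entering 1-edges, so it is of the form $(u,0)$. Then $\I^{-1}u$ does not exist.
Neither does $\II^{-1}u$, since by admissibility some $(\II^{-d}u,d)$ would
precede $(u,0)$ in its row. So $u$ has no entering edge in $H$. Using this twice,
together with Theorem~\ref{tm:SW}, we see that only the zero worm lacks an
entering edge. Each edge increases the sum of the entries, so walking backwards
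from any worm we reach $0$.

The result now follows from Theorem~\ref{tm:KN}.
\end{proof}

\section*{Appendix 2: Locality of the axioms}

Let $G$ be finite and acyclic, so that (B0) holds. Axioms (B3), (B4) and their
duals are visibly local. As explained in~\cite{Err}, (B1) and (B2) become local
if each vertex carries a label $L$, $c$ or $R$ (left, central, right), subject to
two rules:
\begin{itemize}
\item a 1-edge has labels $LL$, $Lc$, $LR$, $cR$ or $RR$, and a 2-edge has labels
$RR$, $Rc$, $cL$ or $LL$;
\item a vertex labeled $L$ has a leaving 1-edge and an entering 2-edge, and a
vertex labeled $R$ has an entering 1-edge and a leaving 2-edge.
\end{itemize}
Indeed, on a finite path these rules force exactly one central element, the
central edges being those labeled $LR$.

Now assume (B0)--(B3), (B3$'$), so that $G\cong D(\overline G)$. Let $g=(u,k)$ be
the last left or central vertex in the row of $v$. Then $\II v$ exists if and only
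if $\two g$ does. None of $u[1],\dots,u[k]$ is ordinary, so $\two g$ is the last
left vertex in the row of $\II v$. The central element of that row is therefore
the 1-edge leaving $\two g$ or the head of this edge. The dual rule gives
$\I^{-1}$. Thus adjacent vertices of $\overline G$ are at bounded distance in $G$,
and (A1)--(A8) are conditions on bounded neighborhoods in $G$. The diagrams
(B5)--(B13) of~\cite[Appendix~2]{B2} and their duals are the transcriptions of
(A2)--(A8) by this rule.

The remaining axioms (A0) and (A1) are automatic for finite $G$ once (B4) and
(B4$'$) hold. Axiom (A1) follows from admissibility. A monochromatic cycle in
$\overline G$ would contain an ordinary vertex and give an infinite column. This
proves (A0)(i), and with it (A0)(iii),(iv). Finally, suppose $v$ and $\II v$ were
both $\otimes$-vertices. Then $g$ and $\two g$ would be tails of central edges, so
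$\one\two g$ would be right. Hence $\two\one\two g$ would exist and not be left,
contrary to (B4). With its dual, this proves (A0)(ii). So the local list
of~\cite[Appendix~2]{B2} is a form of property (iv) of Theorem~\ref{tm:main}.

\end{document}
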